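\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sH}{\mathscr H}
\newcommand{\sI}{\mathscr I}
\newcommand{\sP}{\mathscr P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\dbl}{{\rm d}_{\rm BL}}

\title[Macroscopic limits of Vlasov--Fokker--Planck equations]{A short proof of three macroscopic limits of Vlasov--Fokker--Planck equations}
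\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Jung obtained quantitative diffusive, high-field and strong magnetic field limits for the Vlasov--Fokker--Planck equation with repulsive Riesz interaction. We give a shorter, self-contained proof of their three theorems, in which the kinetic equation is tested only against functions that are affine in the velocity. One such function gives the relative entropy estimate in all three regimes, directly for weak entropy solutions and with no separate kinetic energy estimate. The linearized momentum law gives the magnetic flux estimate, and one energy estimate for a corrected density gives both negative Sobolev bounds. In the magnetic regime we assume a Lipschitz bound on $\nabla\log\rho$ that the original proof uses but its statement omits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

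A kinetic equation with a small parameter is often replaced by an equation for the spatial density alone, and one would like to know the size of the resulting error. When the force is singular and nonlocal, the usual approach is to compare the two solutions through a relative entropy or a modulated energy \cite{Bre00,Daf79,Ser20}. Choi and Jung \cite{CJ} carried this out for three scalings of the Vlasov--Fokker--Planck equation. The purpose of this paper is to simplify their proof.

We write the three scalings as one equation for a probability density $f(t,x,\xi)$ on $\R^d\times\R^d$:
\begin{equation}\label{kin}
\e\pa_t f+\theta\,\xi\cdot\nabla f-\nabla(K*\rho_f)\cdot\nabla_\xi f+\frac\omega\lambda\,\xi^\perp\cdot\nabla_\xi f=\frac\nu\lambda\nabla_\xi\cdot(\nabla_\xi f+\xi f),\qquad \rho_f:=\int f\,d\xi .
\end{equation}
Here $0<\e\le1$, $\nabla=\nabla_x$, and $K(x)=c_{\alpha,d}|x|^{2\alpha-d}$ is the kernel of $(-\Delta)^{-\alpha}$, with $0<\alpha\le1$ and $2\alpha<d$. The case $2\alpha\ge d$ is discussed in Remark \ref{rmk_log}. The regimes are the following.
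\begin{itemize}
\item {\bf Diffusive limit:} $(\theta,\lambda,\nu,\omega)=(1,\e,1,0)$.
\item {\bf High-field limit:} $(\theta,\lambda,\nu,\omega)=(\e,1,1,0)$.
\item {\bf gSQG limit:} $(\theta,\lambda,\nu,\omega)=(1,\e,\e,1)$, with $d=2$ and $\xi^\perp=(-\xi_2,\xi_1)$.
\end{itemize}
In all of them $\theta\lambda=\e$. The parameters of \cite{CJ} are ${\rm A}=\e$, ${\rm B}=\theta$ and $\tau=\lambda/\nu$.

\subsection{Functional framework}

Let $M_{\rho,u}=(2\pi)^{-d/2}\rho\,e^{-|\xi-u|^2/2}$ be the local Maxwellian. The relative entropy, the free energy and its dissipation are
\[
\sH[f|g]=\iint f\log\frac fg,\qquad \sF[f]=\iint\Big(\frac{|\xi|^2}2+\log f\Big)f,\qquad \sD[f]=\iint\frac{|\nabla_\xi f+\xi f|^2}{f}.
\]
For $g,h\in L^1(\R^d)$ and a Lipschitz vector field $w$, we set
\[
\sP[g]=\frac12\iint K(x-y)g(x)g(y)\,dxdy,\qquad
\sB_w(g,h)=\frac12\iint (w(x)-w(y))\cdot\nabla K(x-y)g(x)h(y)\,dxdy.
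\]
If $\sP[|g|]<\infty$, then $2\sP[g]=\|g\|_{\dot H^{-\alpha}}^2$. The form $\sB_w$ is symmetric, and its kernel satisfies
\begin{equation}\label{ker}
|(w(x)-w(y))\cdot\nabla K(x-y)|\le C\|\nabla w\|_{L^\infty}K(x-y).
\end{equation}

Fix $T>0$ and write $Q_T=(0,T)\times\R^d$ and $L^p_TX=L^p(0,T;X)$. The bounded Lipschitz distance $\dbl(g,h)$ is the supremum of $\int(g-h)\phi$ over $\|\phi\|_{W^{1,\infty}}\le1$. The same distance on $Q_T$ is denoted by $\dbl^T$.

\subsection{Main results}

We use the class of solutions of \cite[Definition 1.1]{CJ}. The initial datum $f_0$ is a probability density with $(|\xi|^2+|\log f_0|)f_0\in L^1$ and $\sP[\rho_{f_0}]<\infty$.

\begin{definition}\label{def_weak}
A function $f\ge0$ is a \emph{weak entropy solution} if
\begin{enumerate}
\item[(i)] $(1+|\xi|^2+|\log f|)f\in L^\infty_TL^1$;
\item[(ii)] $f$ solves \eqref{kin} in distributions, with initial datum $f_0$;
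\item[(iii)] for almost every $t\in(0,T)$,
\[
\theta\sF[f(t)]+\sP[\rho_f(t)]+\frac\nu{\lambda^2}\int_0^t\sD[f]\le\theta\sF[f_0]+\sP[\rho_{f_0}].
\]
\end{enumerate}
\end{definition}

By (i) and (iii), $\sP[\rho_f]$ is bounded and $\sD[f]$ is integrable in time. As in \cite[Section 4.1]{CJ}, condition (ii) includes the local integrability of $\rho_f\nabla K*\rho_f$. We understand this product in the usual symmetrized sense (cf.\ \cite{Sch95}):
\begin{equation}\label{sym}
\int\rho_f\,w\cdot\nabla K*\rho_f\,dx=\sB_w(\rho_f,\rho_f),\qquad w\in C_c^\infty .
\end{equation}
This is Fubini's theorem when the left side converges absolutely as a double integral, and it is the value obtained by mollifying $K$. The convention is implicit in \cite{CJ}, where estimates derived for smooth densities are applied to $\rho_f$.

From now on, $f$ is a weak entropy solution and $\rho$ is a positive classical solution of the limit equation with unit mass. We put
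\[
\Phi:=K*\rho,\qquad \sigma:=\rho_f-\rho,\qquad j:=\frac1\lambda\int\xi f\,d\xi ,
\]
and a subscript $0$ denotes the value at $t=0$. Constants $C$ depend only on $d$, $\alpha$, $T$, the Sobolev indices, and the norms of $\rho$ that appear in the hypotheses.

\subsubsection{Diffusive limit}
The limit is the drift--diffusion equation $\pa_t\rho=\Delta\rho+\nabla\cdot(\rho\nabla\Phi)$.

\begin{theorem}[Diffusive limit]\label{thm1}
Assume $v:=-\nabla(\log\rho+\Phi)\in W^{1,\infty}(Q_T)$, and set
\[
\delta:=\sH[f_0|M_{\rho_0,0}]+\sP[\sigma_0]+\e^2 .
\]
Then
\begin{equation}\label{D1}
\|f-M_{\rho,0}\|_{L^\infty_TL^1}^2+\|\sigma\|_{L^\infty_T(L^1\cap\dot H^{-\alpha})}^2+\|j-\rho v\|_{L^1(Q_T)}^2\le C\delta .
\end{equation}
In particular, these errors vanish as $\e\to0$ for well-prepared data, meaning $\delta\to0$. If also $\rho\in L^\infty_TH^{\beta+1}$ with $\beta>\frac d2+1$, then
\begin{equation}\label{D2}
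\|\sigma\|_{L^2_TH^{-\beta}}\le C(\|\sigma_0\|_{H^{-\beta}}+\delta).
\end{equation}
\end{theorem}

\subsubsection{High-field limit}
The limit is the aggregation equation $\pa_t\rho=\nabla\cdot(\rho\nabla\Phi)$.

\begin{theorem}[High-field limit]\label{thm2}
Assume $v:=-\nabla\Phi\in W^{1,\infty}(Q_T)$ and $\nabla\log\rho\in L^\infty(Q_T)$, and set
\[
\delta:=\e\sH[f_0|M_{\rho_0,v_0}]+\sP[\sigma_0]+\e^2 .
\]
Then
\begin{gather}
\|\sigma\|_{L^\infty_T\dot H^{-\alpha}}^2\le C\delta,\qquad
\|f-M_{\rho,v}\|_{L^\infty_TL^1}^2+\|\sigma\|_{L^\infty_TL^1}^2+\|j-\rho v\|_{L^\infty_TL^1}^2\le C\frac\delta\e,\label{H1}\\
\sup_{t\le T}\dbl^2(\rho_f,\rho)+\int_0^T\big(\dbl^2(j,\rho v)+\dbl^2(f,M_{\rho,v})\big)dt\le C\big(\dbl^2(\rho_{f_0},\rho_0)+\delta\big).\label{H2}
\end{gather}
In particular, the errors in \eqref{H1} vanish if $\delta/\e\to0$. If only $\delta+\dbl(\rho_{f_0},\rho_0)\to0$, then $\rho_f\to\rho$ weakly-$*$ in $L^\infty_T\mathcal M$ and $(f,j)\to(M_{\rho,v},\rho v)$ weakly-$*$ in $L^2_T\mathcal M$, where $\mathcal M$ is the space of finite measures.
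\end{theorem}

\subsubsection{gSQG limit}
The limit is the generalized surface quasi-geostrophic equation $\pa_t\rho=\nabla\cdot(\rho\nabla^\perp\Phi)$.

\begin{theorem}[gSQG limit]\label{thm3}
Assume $\nabla\Phi,\nabla\log\rho\in W^{1,\infty}(Q_T)$, and set
\[
v:=-\nabla^\perp(\log\rho+\Phi),\qquad \delta:=\sH[f_0|M_{\rho_0,0}]+\sP[\sigma_0]+\e .
\]
Then
\begin{gather}
\|f-M_{\rho,0}\|_{L^\infty_TL^1}^2+\|\sigma\|_{L^\infty_T(L^1\cap\dot H^{-\alpha})}^2\le C\delta,\label{G1}\\
\dbl^T(j,\rho v)\le C(\sqrt\delta+\delta).\label{G2}
\end{gather}
In particular, these errors vanish if $\delta\to0$. If also $\frac12\le\alpha<1$ and $\rho\in L^\infty_TH^{\gamma+1}$ with $\gamma>3$, then
\begin{equation}\label{G3}
\|\sigma\|_{L^\infty_TH^{-\gamma}}\le C(\|\sigma_0\|_{H^{-\gamma}}+\delta).
\end{equation}
\end{theorem}

\begin{remark}\label{rmk_compare}
These are Theorems 1.1--1.3 of \cite{CJ}. We do not need their uniform bounds on the initial energy or their hypothesis $\rho\in L^\infty_TH^{1-\alpha}$, and $\gamma\ge4$ is relaxed to $\gamma>3$. At two points in Theorem \ref{thm3} we follow the proof in \cite{CJ} rather than the printed statement.

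(a) That statement lists only $\nabla\log\rho\in W^{1,\infty}(0,T;L^\infty)$. The proof also uses $\nabla^2\log\rho\in L^\infty$, through the bound $\|{\rm u}_\e\|_{W^{1,\infty}}\le C\e$ in \cite[Section 4.3]{CJ}. We assume this too, and we do not prove the theorem without it.

(b) The flux estimate is printed there with the factor $1/\e$ outside the distance, but it is proved in the form \eqref{G2}. The resulting convergence is called weak-$*$. What is proved, there and here, is convergence in $\dbl^T$. It extends to all test functions in $C_0$ when $j$ is bounded in $L^1(Q_T)$, which we obtain for $\delta=O(\e)$.
\end{remark}

\subsection{Novelty and contributions}

The theorems and the choice of modulated energy are due to Choi and Jung. Only the proof is our contribution.

In \cite{CJ}, a relative entropy identity is derived for smooth solutions and extended to weak ones by an appeal to approximation. It is then applied three times, each time with an auxiliary Euler system and a separate kinetic energy bound. Here the modulated energy is written as the free energy minus the integral of $f$ against one function that is affine in $\xi$. Definition \ref{def_weak} controls both terms directly, in one computation for all regimes. This way of treating weak solutions goes back to Dafermos \cite{Daf79}; see \cite{ACC,LT17} for high-friction limits of fluid models. Entropy and modulated Riesz energy were combined for mean-field limits in \cite{BJW23}.

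The commutator estimate for the Riesz energy is known \cite{CJe21,Ser20} and is quoted in \cite{CJ}. So is its meaning as a derivative along a transport (see \cite{HRS}). We deduce it from that interpretation by a change of variables in $\dot H^\alpha$, and claim no priority for the argument.

\subsubsection{Diffusive limit}
Convergence by compactness was shown in \cite{GM10,PS00}, and rates were obtained in \cite{Bla,CT22,DLPSS18}. The proof of \eqref{D2} in \cite{CJ} rests on a seven-term Duhamel formula and a singular Volterra inequality. We replace both by an energy estimate for $\sigma-\e^2\nabla\cdot j$. This correction is the first-order term of the change of variables $x\mapsto x+\e\xi$ used in \cite{Bla,CT22,DLPSS18}. Related energy estimates for relaxing fluids appear in \cite{CPS}.

\subsubsection{High-field limit}
This limit was established in \cite{NPS01,GNPS05}, the latter by a modulated energy. To prove \eqref{H2}, \cite{CJ} splits the dissipation in two and quotes a stability lemma for continuity equations. We keep the dissipation whole, and prove the stability bound by the standard duality with the transport equation.

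\subsubsection{gSQG limit}
For the Coulomb force, the limit is the Euler equation \cite{GSR99,Bre00}, and collisions were treated by relative entropy in \cite{BV25}. In \cite{CJ}, \eqref{G2} needs a long decomposition and a fractional Leibniz rule, and \eqref{G3} needs Sobolev estimates for the flow map and for compositions with it. Here \eqref{G2} is the time integral of the linearized momentum law, and \eqref{G3} comes from the same energy estimate as \eqref{D2}.

\subsection{Organization of the paper}
Section \ref{sec_pre} collects elementary facts about $f$ and $\rho$. Section \ref{sec_stab} proves the stability estimates, and Section \ref{sec_lim} deduces the theorems.

\section{Preliminaries}\label{sec_pre}

In each regime $v\in W^{1,\infty}(Q_T)$, and
\begin{equation}\label{common}
\pa_t\rho+\nabla\cdot(\rho v)=0,\qquad \theta\lambda=\e,\qquad \frac{\e^2}\nu\le\min\{\theta,\delta\}.
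\end{equation}
We may assume $\delta<\infty$. We write $D_t=\pa_t+v\cdot\nabla$ and denote the flow of $v$ by $X_t$, so that $\rho(t)$ is the push-forward of $\rho_0$ by $X_t$.

\subsection{Relative entropy and its basic properties}

We use three classical inequalities. For probability densities $g$ and $h$, the Gibbs and Pinsker inequalities \cite{DE97} are
\[
\int g\phi\le\sH[g|h]+\log\int e^\phi h,\qquad \|g-h\|_{L^1}^2\le2\sH[g|h].
\]
For $g=g(\xi)\ge0$ of mass $m$, the Gaussian logarithmic Sobolev inequality \cite{G75} is
\[
\int g\log\frac g{M_{m,u}}\,d\xi\le\frac12\int\frac{|\nabla_\xi g+(\xi-u)g|^2}g\,d\xi .
\]

Let $c:=\xi-\lambda v$, and define
\begin{gather*}
q:=j-\rho_fv=\frac1\lambda\int cf\,d\xi,\qquad S:=\int(c\otimes c-\mathbb I)f\,d\xi,\\
H:=\sH[f|M_{\rho,\lambda v}],\qquad \sI:=\frac1{\lambda^2}\iint\frac{|\nabla_\xi f+cf|^2}f,\qquad \sE:=\theta H+\sP[\sigma].
\end{gather*}
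Expanding the square gives
\begin{equation}\label{square}
\lambda^{-2}\sD[f]=\sI+\int(q+j)\cdot v .
\end{equation}

\begin{lemma}\label{lem_ent}
We have $\sE(0)\le C\delta$. For almost every $t$,
\begin{gather}
\|f-M_{\rho,\lambda v}\|_{L^1}^2\le2H,\qquad \lambda^2\|q\|_{L^1}^2\le2H,\label{byH}\\
\|q\|_{L^1}^2\le\sI,\qquad \|S\|_{L^1}^2\le C\lambda^2\sI\,(1+H),\qquad \|f-M_{\rho_f,\lambda v}\|_{L^1}^2\le\lambda^2\sI,\label{byI}
\end{gather}
and \eqref{byH} also holds at $t=0$.
\end{lemma}

\begin{proof}
The first bound in \eqref{byH} is Pinsker's inequality. Apply the Gibbs inequality to $f$ and $M_{\rho,\lambda v}$, first with $\phi=\kappa\,c\cdot q/|q|$ for a constant $\kappa$, and then with $\phi=|c|^2/4$. This gives
\[
\kappa\lambda\|q\|_{L^1}\le H+\frac{\kappa^2}2,\qquad \iint|c|^2f\le4H+2d\log2 .
\]
The choice $\kappa=\lambda\|q\|_{L^1}$ completes \eqref{byH}.

Let $G=\nabla_\xi f+cf$. Integration by parts in $\xi$ gives $\lambda q=\int G\,d\xi$ and $S=\int G\otimes c\,d\xi$. The first two bounds in \eqref{byI} now follow by Cauchy--Schwarz. The third is Pinsker's inequality followed by the logarithmic Sobolev inequality at each $x$.

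In the high-field regime, $\sE(0)\le\delta$ by definition. In the other two, the Gibbs inequality with $\phi=-\e\xi\cdot v_0$ gives
\[
H(0)=\sH[f_0|M_{\rho_0,0}]-\e\iint f_0\,\xi\cdot v_0+\frac{\e^2}2\int\rho_{f_0}|v_0|^2\le2\sH[f_0|M_{\rho_0,0}]+\e^2\|v\|_{L^\infty}^2 .\qedhere
\]
\end{proof}

\subsection{Balance laws}

The next lemma is our only use of the kinetic equation. Identities and inequalities for time derivatives of integrals are meant in integrated form, between $0$ and almost every $t$.

\begin{lemma}\label{lem_weak}
Let $\Psi=a(t,x)+\e\,\xi\cdot w(t,x)$, where $w\in W^{1,\infty}(Q_T)$ and $a$ is Lipschitz with $\int\rho_{f_0}|a_0|<\infty$. Then
\begin{equation}\label{weak}
\frac d{dt}\iint f\Psi=\iint f\Big(\pa_t+\frac1\lambda\xi\cdot\nabla\Big)\Psi-\sB_w(\rho_f,\rho_f)-\int(\nu j-\omega j^\perp)\cdot w .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $a$ and $w$ are smooth and compactly supported in $x$. Test \eqref{kin} with $\Psi\chi(\xi/R)$, where $\chi$ is a cutoff, let $R\to\infty$ using Definition \ref{def_weak}(i), and apply \eqref{sym}. By separability, the exceptional set of times can be chosen independent of $\Psi$.

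Mollification and cutoff in $x$ extend \eqref{weak} to bounded Lipschitz $a$ and $w$. The terms converge by dominated convergence, thanks to \eqref{ker} and the bounds on $\iint|\xi|^2f$ and $\sP[\rho_f]$.

If $a$ is unbounded, testing with $\min\{|a|,k\}$ shows that $\int\rho_f|a|$ is bounded in time. We can therefore truncate $a$ and pass to the limit.
\end{proof}

\subsection{The limit density}

Define
\[
\psi:=\theta\log\rho+\Phi,\qquad \cL w(x):=\theta\nabla\cdot w(x)-\int(w(x)-w(y))\cdot\nabla K(x-y)\rho(y)\,dy .
\]

\begin{lemma}\label{lem_lim}
The functions $\rho$ and $\Phi$ are bounded, and $\|\cL w\|_{L^\infty}\le C\|\nabla w\|_{L^\infty}$. The function $\psi$ is Lipschitz on $Q_T$, and
\begin{equation}\label{lim}
D_t\psi=-\cL v,\qquad \frac d{dt}\sP[\rho]=\sB_v(\rho,\rho),\qquad |\nabla\psi+\nu v-\omega v^\perp|\le C\e .
\end{equation}
\end{lemma}

\begin{proof}
In each regime, $g=\log\rho+\Phi$ has a bounded gradient. Let $B$ be the unit ball centered at $x$. Since $\log\rho\le\rho$, $\int\rho=1$ and $K\in L^1+L^\infty$,
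\[
g(x)\le C+\frac1{|B|}\int_B(\rho+\Phi)\le C .
\]
As $\Phi\ge0$, it follows that $\rho\le e^g\le C$, and hence $\Phi\le C$. The bound on $\cL$ then follows from \eqref{ker}.

The continuity equation gives $D_t\log\rho=-\nabla\cdot v$. It also gives
\[
\Phi(t,X_t(x))=\int K(X_t(x)-X_t(y))\rho_0(y)\,dy,\qquad \sP[\rho(t)]=\frac12\int\Phi(t,X_t(x))\rho_0(x)\,dx .
\]
We may differentiate these in $t$, by \eqref{ker} and because $X_t$ is bi-Lipschitz. This proves the two identities in \eqref{lim}. Since $\nabla\psi$ and $D_t\psi$ are bounded, $\psi$ is Lipschitz.

Finally, $\nabla\psi+\nu v-\omega v^\perp$ equals $0$, $\e\nabla\log\rho$ and $\e v$ in the three regimes, respectively.
\end{proof}

Since $\int g\,\cL w=\theta\int g\nabla\cdot w-2\sB_w(g,\rho)$, expanding $\sB_w(\sigma,\sigma)$ gives
\begin{equation}\label{expand}
\theta\int\rho_f\nabla\cdot w-\sB_w(\rho_f,\rho_f)=\int\rho_f\,\cL w+\sB_w(\rho,\rho)-\sB_w(\sigma,\sigma).
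\end{equation}
All these integrals converge absolutely, and $\sP[|\sigma|]<\infty$, because $\Phi$ is bounded.

\section{Quantitative stability via modulated energy, relative entropy, and weak topologies}\label{sec_stab}

\subsection{Modulated Riesz energy}

\begin{proposition}\label{prop_comm}
If $g\in L^1$, $\sP[|g|]<\infty$ and $w$ is Lipschitz, then $|\sB_w(g,g)|\le C\|\nabla w\|_{L^\infty}\sP[g]$.
\end{proposition}

\begin{proof}
We may assume $\|\nabla w\|_{L^\infty}\le1$. For $|h|\le\frac12$, the map $Y_h={\rm id}+hw$ is a bi-Lipschitz bijection, and it changes distances and volumes by factors $1+O(h)$. Up to a constant, $\|\phi\|_{\dot H^\alpha}^2$ equals
\[
\iint\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{d+2\alpha}}\,dxdy\quad(\alpha<1),\qquad\text{or}\qquad\int|\nabla\phi|^2\,dx\quad(\alpha=1).
\]
A change of variables therefore gives $\|\phi\circ Y_h\|_{\dot H^\alpha}\le(1+C|h|)\|\phi\|_{\dot H^\alpha}$. By duality, the push-forward by $Y_h$ obeys the same bound in $\dot H^{-\alpha}$. That is,
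\[
\frac12\iint K(Y_h(x)-Y_h(y))g(x)g(y)\,dxdy\le(1+C|h|)\sP[g],
\]
with equality at $h=0$. By dominated convergence, the left side has derivative $\sB_w(g,g)$ at $h=0$. Letting $h\to0$ from both sides proves the claim.
\end{proof}

\subsection{The relative entropy estimate}

\begin{proposition}\label{prop_main}
In all three regimes, $\|\sE\|_{L^\infty(0,T)}+\nu\int_0^T\sI\,dt\le C\delta$.
\end{proposition}

\begin{proof}
Put $\Psi=\psi+\e(\xi\cdot v-\frac\lambda2|v|^2)$. Expanding $\log M_{\rho,\lambda v}$ and $\sP[\rho_f-\rho]$, and using $\theta\lambda=\e$, we find
\begin{equation}\label{split}
\sE=\big(\theta\sF[f]+\sP[\rho_f]\big)-\Big(\iint f\Psi-\sP[\rho]\Big)+\frac{\theta d}2\log2\pi .
\end{equation}
Since $H(0)<\infty$, our assumptions on $f_0$ give $\int\rho_{f_0}|\log\rho_0|<\infty$. Thus Lemma \ref{lem_weak} applies to $\Psi$. In particular, \eqref{split} shows that $\sE$ is bounded on $(0,T)$.

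Note that $\pa_t+\lambda^{-1}\xi\cdot\nabla=D_t+\lambda^{-1}c\cdot\nabla$, and that $\pa\Psi=\pa\psi+\e\,c\cdot\pa v$ for every derivative $\pa$ in $(t,x)$. Hence
\[
\iint f\Big(\pa_t+\frac1\lambda\xi\cdot\nabla\Big)\Psi=\int\rho_fD_t\psi+\int q\cdot(\nabla\psi+\e\lambda D_tv)+\theta\int(S+\rho_f\mathbb I):\nabla v .
\]
Insert this in \eqref{weak}, and use \eqref{expand} with $w=v$, \eqref{lim}, and $j^\perp\cdot v=-q\cdot v^\perp$. The terms $\int\rho_f\cL v$ cancel, which leaves
\[
\frac d{dt}\Big(\iint f\Psi-\sP[\rho]\Big)=\int q\cdot(\nabla\psi-\omega v^\perp+\e\lambda D_tv)+\theta\int S:\nabla v-\sB_v(\sigma,\sigma)-\nu\int j\cdot v .
\]
Subtracting this from the inequality in Definition \ref{def_weak}(iii) and using \eqref{square}, we obtain
\[
\frac d{dt}\sE+\nu\sI\le-\int q\cdot(\nabla\psi+\nu v-\omega v^\perp+\e\lambda D_tv)-\theta\int S:\nabla v+\sB_v(\sigma,\sigma).
\]
By \eqref{lim}, \eqref{byI}, Proposition \ref{prop_comm} and \eqref{common}, the right side is at most
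\[
C\e\,\sI^{1/2}(1+H)^{1/2}+C\sP[\sigma]\le\frac\nu2\sI+C\frac{\e^2}\nu(1+H)+C\sP[\sigma]\le\frac\nu2\sI+C\delta+C\sE .
\]
Gr\"onwall's lemma and $\sE(0)\le C\delta$ finish the proof.
\end{proof}

Together with Lemma \ref{lem_ent}, this gives
\begin{equation}\label{strong}
\begin{gathered}
\|\sigma\|_{L^\infty_T\dot H^{-\alpha}}^2\le C\delta,\qquad \|q\|_{L^2_TL^1}^2\le C\frac\delta\nu,\\
\|f-M_{\rho,\lambda v}\|_{L^\infty_TL^1}^2+\|\sigma\|_{L^\infty_TL^1}^2+\lambda^2\|q\|_{L^\infty_TL^1}^2\le C\frac\delta\theta .
\end{gathered}
\end{equation}

\subsection{Estimates in weak topologies}

This subsection concerns the diffusive and gSQG regimes, so $\theta=1$ and $\lambda=\e$. Let $\Gamma w=w$ in the first and $\Gamma w=-w^\perp$ in the second. Then $\Gamma$ is an orthogonal matrix, and
\[
\Gamma v=-\nabla\psi,\qquad \nu j-\omega j^\perp=\Gamma j+\omega\e j .
\]
Since $\e^2\le\delta$, \eqref{strong} and \eqref{byH} give, for $t=0$ and for almost every $t$,
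\begin{equation}\label{jsmall}
\e^2\big(\|q\|_{L^1}+\|j\|_{L^1}\big)\le C(\e\sqrt\delta+\e^2)\le C\delta .
\end{equation}

If $\nabla\Phi$ is bounded, then $|\nabla\rho|\le C\rho$, and integration by parts in $y$ gives
\begin{equation}\label{Lform}
\cL w=\nabla\cdot w-w\cdot\nabla\Phi+K*\nabla\cdot(\rho w),\qquad \sB_w(\rho,\rho)=\int\rho\,w\cdot\nabla\Phi .
\end{equation}
The second identity is the first one integrated against $\rho$. We now show that the momentum law agrees with its linearization at $\rho$ up to an error of size $\delta$.

\begin{lemma}\label{lem_lin}
Suppose that $\nabla\Phi$ is bounded. For $w\in W^{1,\infty}(Q_T)$,
\begin{equation}\label{lin}
\int\Gamma(j-\rho v)\cdot w+\e^2\frac d{dt}\int j\cdot w=\e^2\int j\cdot\pa_tw+\int\sigma\,\cL w+\cR_t(w),
\end{equation}
where $|\cR_t(w)|\le r(t)\|w(t)\|_{W^{1,\infty}}$ for a function $r$ with $\int_0^Tr\,dt\le C\delta$.
\end{lemma}

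\begin{proof}
Take $a=0$ in \eqref{weak}, and write
\[
\int\xi\otimes\xi f\,d\xi=\rho_f\mathbb I+S+\e^2(q\otimes v+v\otimes j).
\]
Then apply \eqref{expand}. By \eqref{Lform},
\[
\int\rho\,\cL w+\sB_w(\rho,\rho)=-\int\rho\,w\cdot\nabla\psi=\int\Gamma(\rho v)\cdot w .
\]
This gives \eqref{lin} with
\[
\cR_t(w)=\int\big(S+\e^2(q\otimes v+v\otimes j)\big):\nabla w-\sB_w(\sigma,\sigma)-\omega\e\int j\cdot w .
\]
The $\e^2$ terms are controlled by \eqref{jsmall}, and $\sB_w(\sigma,\sigma)$ by Proposition \ref{prop_comm} and \eqref{strong}. By \eqref{byI}, Proposition \ref{prop_main} and $\e^2/\nu\le\min\{1,\delta\}$,
\[
\int_0^T\|S\|_{L^1}dt\le C\Big(\frac{\e^2}\nu\,\delta(1+\delta)\Big)^{1/2}\le C\delta .
\]
The last term occurs only when $\nu=\e\le\delta$, and then $\e\|j\|_{L^1(Q_T)}\le C(\e+\sqrt{\e\delta})\le C\delta$.
\end{proof}

For the next result we recall that $H^k$ is an algebra for $k>\frac d2$. We also use the Kato--Ponce inequality \cite{KP88}: with $J=(1-\Delta)^{1/2}$ and $s>0$,
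\[
\|J^s(gh)-gJ^sh\|_{L^2}\le C\big(\|\nabla g\|_{L^\infty}\|h\|_{H^{s-1}}+\|g\|_{H^s}\|h\|_{L^\infty}\big).
\]
Finally, $4\alpha<d+2$, so the symbol $|\eta|^{1-2\alpha}$ is square integrable near $\eta=0$. Treating low and high frequencies separately gives
\begin{equation}\label{mult}
\|\nabla K*g\|_{H^k}\le C\big(\|g\|_{L^1}+\|g\|_{H^{k+1-2\alpha}}\big).
\end{equation}

\begin{proposition}\label{prop_neg}
Let $s>\frac d2+2$. In the diffusive regime, assume $\rho\in L^\infty_TH^s$. In the gSQG regime, assume $\rho\in L^\infty_TH^{s+1}$ and $\alpha\ge\frac12$. Then
\[
\|\sigma\|_{L^\infty_TH^{-s}}+(1-\omega)\|\sigma\|_{L^2_TH^{1-s}}\le C(\|\sigma_0\|_{H^{-s}}+\delta).
\]
\end{proposition}

\begin{proof}
By \eqref{mult}, $\nabla\Phi\in L^\infty_TH^{s-1}$, so Lemma \ref{lem_lin} applies. Define the corrected density
\[
z:=\sigma-\e^2\nabla\cdot(\Gamma^{\sf T}j).
\]
Since $L^1\subset H^{2-s}$, \eqref{jsmall} shows that, for $t=0$ and for almost every $t$,
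\begin{equation}\label{close}
\|z-\sigma\|_{H^{1-s}}\le C\delta .
\end{equation}

Fix $\varphi\in H^s\subset W^{2,\infty}$, and take $w=\Gamma\nabla\varphi$ in \eqref{lin}. By the two continuity equations, the first term there is $\frac d{dt}\int\sigma\varphi$. Therefore
\[
\frac d{dt}\langle z,\varphi\rangle=\langle\sigma,\cA\varphi\rangle+\cR_t(\Gamma\nabla\varphi),\qquad \cA\varphi:=\cL(\Gamma\nabla\varphi).
\]
The right side is bounded by $C(1+r(t))\|\varphi\|_{H^s}$, so $z\in W^{1,1}(0,T;H^{-s})$. We may thus use the chain rule for the Hilbert norm, which amounts to taking $\varphi=(1-\Delta)^{-s}z(t)$. Set
\[
n:=\|z\|_{H^{-s}}=\|\varphi\|_{H^s},\qquad N:=\|z\|_{H^{1-s}}=\|\varphi\|_{H^{s+1}} .
\]
By \eqref{close},
\begin{equation}\label{energy}
\frac12\frac d{dt}n^2\le\langle z,\cA\varphi\rangle+C\delta\|\cA\varphi\|_{H^{s-1}}+Crn .
\end{equation}

\emph{Diffusive regime.} By \eqref{Lform}, $\cA\varphi=\Delta\varphi-\nabla\Phi\cdot\nabla\varphi+K*\nabla\cdot(\rho\nabla\varphi)$, and $\langle z,\Delta\varphi\rangle=n^2-N^2$. The spaces $H^{s-1}$ and $H^{s-2\alpha}$ are algebras, and $\|\rho\nabla\varphi\|_{L^1}\le Cn$. So \eqref{mult} and interpolation give
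\[
\|\cA\varphi-\Delta\varphi\|_{H^{s-1}}\le Cn+C\|\varphi\|_{H^{s+1-2\alpha}}\le\tfrac14N+Cn .
\]
The first two terms on the right of \eqref{energy} are therefore at most
\[
n^2-N^2+N\big(\tfrac14N+Cn\big)+C\delta N\le-\tfrac12N^2+C(n^2+\delta^2).
\]

\emph{gSQG regime.} Now $\cA\varphi=-\nabla^\perp\Phi\cdot\nabla\varphi+K*\nabla\cdot(\varphi\nabla^\perp\rho)$. Since $\alpha\ge\frac12$, \eqref{mult} gives
\[
\|\nabla\Phi\|_{H^s}\le C,\qquad \|K*\nabla\cdot(\varphi\nabla^\perp\rho)\|_{H^s}\le Cn,
\]
and hence $\|\cA\varphi\|_{H^{s-1}}\le Cn$. As $\nabla^\perp\Phi$ is divergence free, the Kato--Ponce inequality yields
\[
|\langle z,\nabla^\perp\Phi\cdot\nabla\varphi\rangle|=\big|\big(J^s\varphi,[J^s,\nabla^\perp\Phi]\cdot\nabla\varphi\big)_{L^2}\big|\le Cn^2 .
\]
So the same two terms are at most $C(n^2+\delta^2)$.

In both regimes, $y=(n^2+\delta^2)^{1/2}$ satisfies
\[
yy'+\frac{1-\omega}2N^2\le Cy^2+Cry .
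\]
Dropping $N^2$, dividing by $y$ and applying Gr\"onwall's lemma gives $\sup y\le C(n(0)+\delta)$. Integrating the same inequality then gives $(1-\omega)\int_0^TN^2dt\le C(n(0)+\delta)^2$. We return from $z$ to $\sigma$ by \eqref{close}.
\end{proof}

\section{Quantitative limits: diffusive, high-field, and gSQG}\label{sec_lim}

We will use the identity $j-\rho v=q+\sigma v$. We also use the bound $\|M_{\rho,\e v}-M_{\rho,0}\|_{L^1}\le\e\|v\|_{L^\infty}$, which follows from Pinsker's inequality.

\subsection{Diffusive limit: proof of Theorem \ref{thm1}}
Here $\theta=\nu=1$ and $\lambda=\e$, so \eqref{D1} follows from \eqref{strong} and the two facts above. Estimate \eqref{D2} follows from Proposition \ref{prop_neg} with $s=\beta+1$. \qed

\subsection{High-field limit: proof of Theorem \ref{thm2}}
Here $\theta=\e$ and $\lambda=\nu=1$, so \eqref{H1} follows from \eqref{strong}.

For \eqref{H2}, fix $t$ and $\phi$ with $\|\phi\|_{W^{1,\infty}}\le1$, and put $a(t',\cdot)=\phi\circ X_t\circ X_{t'}^{-1}$. Then $D_ta=0$, $\|a\|_{W^{1,\infty}(Q_T)}\le C$, and $\int\rho a$ is constant in time. Lemma \ref{lem_weak} with $w=0$ gives
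\[
\int\sigma(t)\phi=\int\sigma_0a_0+\int_0^t\!\!\int q\cdot\nabla a .
\]
By \eqref{strong}, it follows that $\dbl(\rho_f,\rho)\le C(\dbl(\rho_{f_0},\rho_0)+\sqrt\delta)$. This holds for every $t$ once $\rho_f$ is taken narrowly continuous in time.

If $\phi(x,\xi)$ is bounded and Lipschitz, then so is $x\mapsto\int\phi(x,v(x)+\eta)M_{1,0}(\eta)\,d\eta$. Hence $\dbl(M_{\rho_f,v},M_{\rho,v})\le C\dbl(\rho_f,\rho)$, and \eqref{byI} gives
\[
\dbl(j,\rho v)+\dbl(f,M_{\rho,v})\le\|q\|_{L^1}+\|f-M_{\rho_f,v}\|_{L^1}+C\dbl(\rho_f,\rho)\le2\sI^{1/2}+C\dbl(\rho_f,\rho).
\]
Squaring, integrating in time and using Proposition \ref{prop_main} proves \eqref{H2}. The weak-$*$ limits follow because $f$ and $\rho_f$ have unit mass and $\|j\|_{L^2_TL^1}\le C(1+\sqrt\delta)$. \qed

\subsection{gSQG limit: proof of Theorem \ref{thm3}}
Here $\theta=1$ and $\lambda=\e$, so \eqref{G1} follows from \eqref{strong} as in the diffusive case.

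Let $\|w\|_{W^{1,\infty}(Q_T)}\le1$, and integrate \eqref{lin} over $(0,T)$ with $\Gamma w$ in place of $w$. By \eqref{jsmall} and the bound on $\cL$ in Lemma \ref{lem_lim},
\[
\Big|\int_0^T\!\!\int(j-\rho v)\cdot w\Big|\le C\delta+C\|\sigma\|_{L^\infty_TL^1}\le C(\delta+\sqrt\delta).
\]
This is \eqref{G2}. Estimate \eqref{G3} is Proposition \ref{prop_neg} with $s=\gamma$. The bound used in Remark \ref{rmk_compare}(b) is $\|j\|_{L^1(Q_T)}\le C(1+\sqrt{\delta/\e})$, which follows from \eqref{strong}. \qed

\begin{remark}\label{rmk_log}
If $2\alpha\ge d$, no probability density lies in $\dot H^{-\alpha}$, and the Riesz kernel of \cite{CJ} is not defined. One can still let $K$ be the fundamental solution, which is a negative multiple of $\log|x|$ or of $|x|^{2\alpha-d}$. One must then assume that the integrals defining $\sP[\rho]$ and $\sP[\rho_f]$ converge absolutely, with bounds uniform on $[0,T]$.

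In this case the kernel of $\sB_w$ is bounded by $C\|w\|_{W^{1,\infty}}$. This bound replaces \eqref{ker} and the bounds on $\rho$ and $\Phi$. The identity $2\sP[\sigma]=\|\sigma\|_{\dot H^{-\alpha}}^2$ remains true because $\int\sigma=0$, and Proposition \ref{prop_comm} is only applied to $g=\sigma$. With $\|w\|_{W^{1,\infty}}$ in place of $\|\nabla w\|_{L^\infty}$, the proofs are otherwise unchanged.

The one restriction is that \eqref{mult}, and hence \eqref{D2}, requires $4\alpha<d+2$. The Hardy--Littlewood--Sobolev step in \cite[Section 4.1]{CJ} requires the same. In particular, \eqref{G1} and \eqref{G2} also cover the limit to the two-dimensional Euler equation.
\end{remark}

\end{document}
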